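\documentclass[a4paper,12pt]{amsart}
\usepackage[text={160mm,232mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\calO}{\mathcal O}
\newcommand{\calN}{\mathcal N}
\newcommand{\calE}{\mathcal E}
\newcommand{\calB}{\mathcal B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
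\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Deformations of modular and Shimura curves]{Deformations of modular and Shimura curves with their Hecke operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the deformations of a modular or Shimura curve along which a Hecke operator $T_\ell$ remains an endomorphism of the jacobian. We prove that there are none, even to first order, as soon as the level exceeds a fixed power of $\ell$. This covers the curves $X_0^D(N)$, their Atkin-Lehner quotients and the Cartan modular curves. In particular, for every large prime $p$, the curves $X_0(p)$ and $X_0^+(p)$ are isolated among the curves with real multiplication by their Hecke algebra. We also show that rigidity holds in a Teichm\"uller ball whose radius does not depend on the curve.
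\end{abstract}

\maketitle

\section*{Introduction}

Curves whose jacobian has real multiplication have been investigated since the work of Humbert in genus $2$, and in large genus they are still poorly understood. The Torelli locus has dimension $3g-3$ and a Hilbert modular variety has dimension $g$, so for $g\ge7$ a count of dimensions suggests that they do not meet inside $\mathcal A_g$. They do meet, however, and describing their intersections is an open problem (see \cite{GO}, \cite{Ell}, \cite{MO} and the survey \cite{Bal}).

The classical examples of large genus come from two sources. The first one consists of quotients of Galois covers of the line, where the endomorphisms are given by double cosets of a finite group (\cite{Mes}, \cite{TTV}, \cite{Ell}). Moving the branch points, one gets families of positive dimension in arbitrarily large genus. The second one consists of modular and Shimura curves, where the endomorphisms are the Hecke operators.

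It is then natural to ask whether the curves of the second kind also move in families with real multiplication. For $2\le g\le5$ they always do: for instance $X_0(23)$ moves in the Humbert surface of discriminant $5$. In higher genus, it is known that the Torelli locus does not contain a whole Hilbert modular variety (\cite{dJZ}, \cite{BM}). Moreover, by the variational formula for periods, the tangent space of such a family is annihilated by the products of distinct eigenforms (see \cite[Proposition 2.6]{KM}). This can be tested on any given curve, but we know of no earlier result that decides the question for infinitely many of the curves $X_0(N)$.

Here we answer the question for all large levels, and we find that a single Hecke operator is enough to prevent every deformation. We work with a class of curves that we call \emph{admissible} (Definition \ref{def:adm}), each of which has a \emph{discriminant} $n$. This class contains the curves $X_0^D(N)$, for $D\ge1$, and their Atkin-Lehner quotients, with $n=DN$. It also contains the Cartan and Cartan-plus modular curves of level $N$, with $n=N^2$.

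\begin{namedtheorem}[Theorem \ref{thm:main}]
There is an absolute constant $A$ with the following property. Let $X$ be an admissible curve of genus at least $2$ and discriminant $n$, and let $\ell\nmid n$ be a prime such that $n\ge\ell^A$. Then $H^0(X,\Omega^{\otimes2})$ is spanned by the products of two weight $2$ eigenforms of $T_\ell$ with different eigenvalues, and $T_\ell$ does not extend to the jacobian of any non-trivial first order deformation of $X$.
\end{namedtheorem}

The least prime not dividing $n$ is $O(\log n)$, so the theorem applies to every admissible curve of large discriminant. Our estimates are uniform, and this gives a second result.

\begin{namedtheorem}[Theorem \ref{thm:ball}]
There is an absolute constant $K>1$ with the following property. Let $X$ and $\ell$ be as in Theorem \ref{thm:main} and let $\psi\colon X\to X'$ be a $K$-quasiconformal homeomorphism. If $\psi_*T_\ell\psi_*^{-1}\in\End(H_1(X',\Z))$ is induced by an endomorphism of $\Jac(X')$, then $\psi$ is homotopic to a biholomorphism.
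\end{namedtheorem}

\begin{namedtheorem}[Corollary \ref{cor:prime}]
Let $p$ be a large enough prime, let $X$ be $X_0(p)$ or $X_0^+(p)$, let $g$ be its genus and let $\TT\subset\End(\Jac(X))$ be its Hecke algebra. Then $X$ is an isolated point of the locus in $\mathcal M_g$ of the curves whose jacobian has real multiplication by $\TT$.
\end{namedtheorem}

These results are local in the moduli space: we do not exclude that some distant curve has real multiplication by $\TT$. One step of the proof uses compactness, so we do not get a numerical value for $A$.

Let us sketch the argument. A first order deformation corresponds to a quadratic differential $h$, and it changes the periods by the symmetric matrix $(\langle f_af_b,h\rangle)_{a,b}$, where $f_1,\dots,f_g$ is an orthonormal basis of holomorphic $1$-forms. If $T_\ell$ extends, this matrix is diagonal in a suitable basis of eigenforms. We prove that the norm of the whole matrix is at least a fixed multiple of $\|h\|$, which is a uniform version of Max Noether's theorem. Then we prove that the norm of its diagonal is $o(\|h\|)$. Hence $h=0$.

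Both estimates are delicate near the cusps, the elliptic points and the short geodesics, and more generally near the points having two Hecke images close to each other. This region cannot be neglected, because a priori $h$ could be concentrated on it. Exact coincidences among Hecke images are studied in \cite[Section 2]{DLM}, whereas we have to control approximate ones. Several of our tools are known. The convergence of Bergman kernels goes back to Kazhdan and Rhodes (\cite{Rho}), and their localization through a spectral gap is standard (see, e.g., \cite{AMM}). Bounding the mass of an eigenfunction on a set by its Hecke translates is a method of Bourgain and Lindenstrauss (\cite{BoL}). The use of Chebyshev polynomials on the tree comes from \cite{BL} and \cite{BLL}.

The paper has five sections.

In Section \ref{Sec:Curves} we introduce admissible curves and collect the properties that hold uniformly for all of them.

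In Section \ref{Sec:Products} we prove the uniform version of Noether's theorem, by reducing it to the case of a disc or an annulus.

In Section \ref{Sec:Hecke} we describe $T_\ell$ through the Bruhat-Tits tree, and we show that its eigenforms have little mass on the points with close Hecke images.

In Section \ref{Sec:Squares} we deduce the upper bound for the diagonal.

Finally, Section \ref{Sec:Def} combines the two estimates and contains the proofs of the results above.

\section{Modular and Shimura curves}\label{Sec:Curves}

Throughout the paper, $c$ and $C$ denote positive absolute constants, which may change from line to line.

Let $B$ be an indefinite quaternion algebra over $\Q$, possibly $\mathrm M_2(\Q)$. We fix an isomorphism $B\otimes\R\cong \mathrm M_2(\R)$, so that the elements of positive determinant map to $G:=\mathrm{PGL}_2^+(\R)=\mathrm{PSL}_2(\R)$. Let $\calO\subset B$ be an order such that $\det((\calO\otimes\Z_p)^\times)=\Z_p^\times$ for every prime $p$, and let $\Gamma_\calO<G$ be the image of its elements of determinant $1$. Let $n$ be the reduced discriminant of $\calO$. It divides $\tr([a_1,a_2]a_3)$ for all $a_1,a_2,a_3\in\calO$, where $[a_1,a_2]=a_1a_2-a_2a_1$ (see \cite[Section 15.4]{Voi}).

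\begin{defi}\label{def:adm}
A group $\Gamma$ with $\Gamma_\calO\subset\Gamma\subset G$ is \emph{admissible of discriminant $n$} if every $\gamma\in\Gamma$ is represented by an element of $B^\times$ normalizing $\calO$ and satisfies $\gamma^2\in\Gamma_\calO$. We write $Y:=\Gamma\backslash\HH$. The compact Riemann surface $X$ obtained from $Y$ by adding the cusps, if any, is an \emph{admissible curve}.
\end{defi}

\begin{rem}
If $B$ has discriminant $D$ and $\calO$ is an Eichler order of level $N$, we get $X_0^D(N)$ and its quotients by groups of Atkin-Lehner involutions. If $\calO$ is the preimage in $\mathrm M_2(\Z)$ of an \'etale algebra of rank $2$ over $\Z/N\Z$, acting on itself by multiplication, we get the Cartan and Cartan-plus curves of \cite[Section 3]{DLM}.
\end{rem}

We identify $G$ with the unit tangent bundle of $\HH$, and for $x,y\in G$ we denote by $d(x,y)$ the hyperbolic distance between their base points. Evaluating on unit vectors, we regard a differential $f=F(z)dz^m$ as a function on $G$. Then $|f|=(\im z)^m|F(z)|$ is a function on $\HH$. Integrals are taken with respect to the hyperbolic area. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm on $Y$, and $\langle\cdot,\cdot\rangle_\HH$ for the $L^2$ product on $\HH$. The $L^2$ norm of $1$-forms and the $L^1$ norm of quadratic differentials are conformally invariant. We set
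\[
S:=H^0(X,\Omega),\qquad Q:=H^0(X,\Omega^{\otimes2}).
\]
Thus $S$ is the space of cusp forms of weight $2$ for $\Gamma$, and $Q$ is a subspace of the cusp forms of weight $4$. For $x\in G$, let $k_x\in S$ be defined by $\langle f,k_x\rangle=f(x)$ for all $f\in S$.

Each parabolic fixed point of $\Gamma$ has a coordinate $z$ on $\HH$ in which it is $\infty$ and its stabilizer is generated by $z\mapsto z+1$. The \emph{height} of a point is the supremum of $\im z$ over all these coordinates, and it is $0$ if there are no cusps. By Shimizu's lemma, the regions $\im z>1$ give disjoint punctured discs in $Y$, one for each cusp.

\begin{lem}\label{lem:basic}
There is a neighbourhood $U_0$ of the identity in $G$ such that, for every admissible group $\Gamma$:
\begin{enumerate}
\item if $x$ has height at most $1$, then $x^{-1}\Gamma x\cap U_0=\{1\}$;
\item if $f$ lies in $S$ or in $Q$, then $|f|$ attains its maximum at a point of height at most $1$;
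\item if $f_1,\dots,f_g$ is an orthonormal basis of $S$, then $\sum_a|f_a(x)|^2=\|k_x\|^2\le C$ for all $x$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\gamma\in\Gamma$, lifted to $\mathrm{SL}_2(\R)$, the number $\tr(\gamma)^2=\tr(\gamma^2)+2$ is an integer. Hence, if $x^{-1}\gamma x\neq1$ is close to the identity, then $\gamma$ is parabolic. In the coordinate of its fixed point, $\gamma$ is a translation by a non-zero integer, so it moves every point with $\im z\le1$ by at least $c$. This proves (1). Part (2) follows from the Schwarz lemma in the variable $e^{2\pi iz}$, since $t^2e^{-2\pi(t-1)}<1$ for $t>1$. By (1), a ball of radius $1$ around a point of height at most $1$ maps to $Y$ with multiplicity at most $C$. So (2) and the mean value inequality give $\|f\|_\infty\le C\|f\|$ for $f\in S$, which is (3).
\end{proof}

Let $B^0$ be the space of elements of trace zero in $B$, and let $L\subset B^0$ be the image of $\calO$ under $a\mapsto a-\tr(a)/2$. Notice that $[L,L]\subset L$ and $4\det(L)\subset\Z$. For $u\in \mathrm M_2(\R)$ and $z=x(i)$, with $x\in G$, we denote by $\|u\|_z$ the Frobenius norm of $x^{-1}ux$. Taking the trace-free part does not increase this norm. The discriminant enters our proofs only through the next lemma.

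\begin{lem}\label{lem:plane}
If $u_1,u_2,u_3\in L$ are linearly independent, then $2\|u_1\|_z\|u_2\|_z\|u_3\|_z\ge n$ for every $z\in\HH$.
\end{lem}
\begin{proof}
The expression $\tr([u_1,u_2]u_3)$ is a non-zero alternating trilinear form on $B^0$, and it does not change when we add scalars to the $u_i$. Hence its value is a non-zero multiple of $n$.
\end{proof}

We also need the spectral gap for congruence groups. It is proved in \cite{Sel} for $B=\mathrm M_2(\Q)$, and it extends to the other algebras by \cite{JL}.

\begin{namedtheorem}[Theorem (Selberg)]
If $u\in L^2(Y)$ has mean zero and $du$ is square integrable, then $\|u\|\le C\|du\|$.
\end{namedtheorem}

\section{Products of differentials}\label{Sec:Products}

Let $f_1,\dots,f_g$ be an orthonormal basis of $S$. For a square integrable quadratic differential $h$ on $Y$, not necessarily holomorphic, we define $\calN h\in Q$ by
\[
\calN h(x):=\langle h,k_x^2\rangle=\sum_{a,b}\langle h,f_af_b\rangle f_a(x)f_b(x).
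\]
The operator $\calN$ is self-adjoint and non-negative. Its norm is at most $C$, because Bessel's inequality and Lemma \ref{lem:basic} give
\begin{equation}\label{eq:upper}
\langle\calN h,h\rangle=\sum_{a,b}|\langle h,f_af_b\rangle|^2\le\sum_a\|h\ol{f_a}\|^2\le C\|h\|^2 .
\end{equation}
The aim of this section is the opposite inequality on $Q$.

\begin{thm}\label{thm:noether}
There are absolute constants $c_1>0$ and $n_1$ such that, if $n\ge n_1$, every $h\in Q$ satisfies
\[
\|\calN h\|_\infty\ge c_1\|h\|_\infty\qquad\text{and}\qquad\sum_{a,b}|\langle h,f_af_b\rangle|^2\ge c_1\|h\|^2 .
\]
\end{thm}

We first compare $k_x$ with the reproducing kernel $b_x$ of the square integrable holomorphic $1$-forms on $\HH$. We have $|b_x(y)|=(4\pi)^{-1}\cosh^{-2}(d(x,y)/2)$. Writing $d=d(x,y)$ and using Fermi coordinates along a geodesic through the two base points, we get
\begin{equation}\label{eq:overlap}
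\int_\HH|b_x||b_y|\le C\int_\R\frac{dr}{\cosh r}\int_\R\frac{ds}{\cosh (s)\cosh(s-d)}\le Ce^{-3d/4}.
\end{equation}
We fix a smooth function $\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $R\ge2$ we set
\[
b_x^R:=\chi\big(d(x,\cdot)-R\big)\,b_x,\qquad\varphi_x^R:=\sum_{\gamma\in\Gamma}b^R_{\gamma x}.
\]
In the disc model centered at $x$, the form $b_x$ has constant coefficient. By the mean value property, for $f$ a holomorphic $1$-form and $h$ a bounded holomorphic quadratic differential on $\HH$, we have
\begin{equation}\label{eq:mean}
\langle f,b_x^R\rangle_\HH=m_Rf(x),\qquad\langle h,b_x^2\rangle_\HH=c_0h(x).
\end{equation}
Here $c_0>0$ is absolute, $m_R\in[c,1]$ depends only on $R$, and $m_R\to1$ as $R\to\infty$.

\begin{lem}\label{lem:local}
For all $x\in G$ and $R\ge2$ we have
\[
\|m_Rk_x-\varphi_x^R\|^2\le C\|d\varphi_x^R\|^2=C\sum_{\gamma\in\Gamma}\langle db_x^R,db_{\gamma x}^R\rangle_\HH .
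\]
In particular, if the ball of radius $R$ around $x$ embeds in $Y$, then the $L^2$ norm of $k_x$ outside this ball is at most $Ce^{-R/2}$.
\end{lem}
\begin{proof}
Write $\varphi=\varphi^R_x$. By unfolding and (\ref{eq:mean}), the orthogonal projection of $\varphi$ on $S$ is $m_Rk_x$. By the Hodge decomposition on $X$ we have $\varphi-m_Rk_x=\partial u$, where $u$ is a function with $\|\partial u\|=\|\ol\partial u\|<\infty$. By elliptic regularity, $u$ is smooth on $\HH$ and bounded near the cusps, and we can suppose that it has mean zero on $Y$. Since $\varphi$ has compact support in $Y$, the theorems of Stokes and Selberg give
\[
\|\partial u\|^2=\langle\varphi,\partial u\rangle\le C\Big|\int_Y\ol u\,d\varphi\Big|\le C\|\partial u\|\,\|d\varphi\|.
\]
This proves the inequality, and the equality follows by unfolding. If the ball embeds, only $\gamma=1$ contributes to the sum. We have $|db_x^R|\le C|b_x|$, and $db_x^R$ vanishes on the ball of radius $R-1$, so this term is at most $Ce^{-R}$.
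\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noether}]
The first inequality, applied to the eigenvectors of $\calN$ on $Q$, shows that all the eigenvalues are at least $c_1$. Hence it implies the second one. We suppose by contradiction that there are admissible groups $\Gamma_j$, with discriminants tending to infinity, and differentials $h_j\in Q_j$ such that $\|h_j\|_\infty=1$ and $\|\calN_jh_j\|_\infty\to0$.

\emph{Step 1: the limit surface.} By Lemma \ref{lem:basic}, after a conjugation we can suppose that $|h_j|=1$ at the point $i$ and that $\Gamma_j\cap U_0=\{1\}$. Passing to a subsequence, the groups $\Gamma_j$ converge in the Chabauty topology to a discrete group $\Lambda$, and the $h_j$ converge locally uniformly to a $\Lambda$-invariant holomorphic differential $h\ne0$ with $|h|\le1$.

We claim that $\Lambda$ is elementary. Otherwise its adjoint representation is irreducible, so $\Lambda$ contains three conjugate hyperbolic elements whose trace-free parts are linearly independent. The same is true for their squares, which are limits of elements of $\Gamma_{\calO_j}$. This contradicts Lemma \ref{lem:plane} for large $j$.

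Therefore $\Lambda$ is cyclic or infinite dihedral. Let $U$ be the Riemann surface $\Lambda\backslash\HH$, with the cusp added if $\Lambda$ is parabolic. It is an annulus of finite modulus if $\Lambda$ is cyclic hyperbolic, and a disc in all the other cases.

The differential $h$ is holomorphic on $U$, including at the cusp and at the elliptic points. Indeed, let $\gamma\in\Lambda$ be elliptic or parabolic, and let $\gamma_j\in\Gamma_j$ tend to $\gamma$. The integers $\tr(\gamma_j)^2$ are eventually constant, so $\gamma_j=\tau_j\gamma\tau_j^{-1}$ with $\tau_j\to1$. The differentials $\tau_j^*h_j$ are holomorphic on the disc $\langle\gamma\rangle\backslash\HH$, with the cusp added in the parabolic case, because they are pulled back from $X_j$. By Cauchy's formula, so is their limit $h$.

Finally, let $\sigma(x):=\sum_{\gamma\in\Lambda\setminus\{1\}}e^{-3d(x,\gamma x)/4}$. We claim that $\sigma$ is finite and that
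\begin{equation}\label{eq:sigma}
\int_{\Lambda\backslash\HH}\min(1,\sigma)<\infty .
\end{equation}
If $\Lambda$ is generated by $z\mapsto z+1$, then $\sigma\le C(\im z)^{3/2}$ and the claim follows. Otherwise $\Lambda$ is finite or acts cocompactly on a geodesic. Let $r$ be the distance from a fixed point or from this geodesic, and let $d=d(x,\gamma x)$. If $\Lambda$ is finite and $\gamma$ is a rotation of angle $\theta$, then $\sinh(d/2)=\sinh r\,|\sin(\theta/2)|$. If $\gamma$ is a translation of length $t$, then $\sinh(d/2)=\cosh r\,\sinh(t/2)$. If $\gamma$ is a half-turn around a point of the geodesic at distance $t$ from the projection of $x$, then $\cosh(d/2)=\cosh r\,\cosh t$. In every case $\sigma=O_\Lambda(e^{-3r/2})$. The region $r\le r_0$ of $\Lambda\backslash\HH$ has area $O_\Lambda(e^{r_0})$, so (\ref{eq:sigma}) holds.

\emph{Step 2: the limit equation.} We fix $x$ and $R$, and we write $k_j$ and $\varphi_j$ for the forms $k_x$ and $\varphi_x^R$ relative to $\Gamma_j$. The groups $\Gamma_j$ are uniformly discrete and $b_x^R$ has compact support. Hence, unfolding, as $j\to\infty$ we have
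\[
\langle h_j,\varphi_j^2\rangle\to\sum_{\gamma\in\Lambda}\langle h,b_x^Rb_{\gamma x}^R\rangle_\HH,\qquad
\|d\varphi_j\|^2\to\eps_R^2:=\sum_{\gamma\in\Lambda}\langle db_x^R,db_{\gamma x}^R\rangle_\HH .
\]
Moreover
\[
\big|m_R^2\,\calN_jh_j(x)-\langle h_j,\varphi_j^2\rangle\big|\le\|m_Rk_j-\varphi_j\|\,\|m_Rk_j+\varphi_j\|.
\]
By Lemmas \ref{lem:basic} and \ref{lem:local}, we deduce that $|\sum_{\gamma\in\Lambda}\langle h,b_x^Rb_{\gamma x}^R\rangle_\HH|\le C\eps_R(1+\eps_R)$. By (\ref{eq:overlap}), the sum $\sum_{\gamma\in\Lambda}\int_\HH|b_x||b_{\gamma x}|$ is finite. So we can let $R\to\infty$ and use dominated convergence, obtaining $\eps_R\to0$ and
\begin{equation}\label{eq:limit}
\sum_{\gamma\in\Lambda}\langle h,b_xb_{\gamma x}\rangle_\HH=0\qquad\text{for every }x\in G.
\end{equation}

\emph{Step 3: the contradiction.} By (\ref{eq:mean}), the term $\gamma=1$ in (\ref{eq:limit}) is $c_0h(x)$. By (\ref{eq:overlap}), the sum of the other terms is at most $C\sigma(x)$ in absolute value. Hence (\ref{eq:sigma}) shows that $h$ is integrable on $U$.

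The function $\sum_{\gamma\in\Lambda}|b_{\gamma x}|$ is square integrable on $U$, again by (\ref{eq:overlap}). By unfolding, $K_x:=\sum_{\gamma\in\Lambda}b_{\gamma x}$ is then the reproducing kernel of the space $\mathcal H$ of square integrable holomorphic $1$-forms on $U$, and (\ref{eq:limit}) says that $\langle h,K_x^2\rangle_U=0$. We also have $\|K_x\|=\lim_R\lim_j\|\varphi_j\|\le C$. Therefore the integral $\eta:=\int_Uh(x)\,K_x\otimes K_x$ converges in the Hilbert space $\mathcal H\otimes\mathcal H$. It satisfies $\langle\eta,f\otimes f'\rangle=\langle h,ff'\rangle_U$ for all $f,f'\in\mathcal H$, so
\[
\|\eta\|^2=\int_U\ol{h(x)}\,\langle h,K_x^2\rangle_U=0 .
\]
Thus $h$ is orthogonal to all the products $ff'$. If $t$ is the standard coordinate of the disc or annulus $U$, these products include every monomial $t^mdt^2$ that is holomorphic on $U$. The Fej\'er means of the Laurent series of $h$ are combinations of these monomials, and they converge to $h$ in $L^1$. Since $|h|$ is bounded, we get $\langle h,h\rangle_U=0$, which is a contradiction.
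\end{proof}

\section{Hecke operators}\label{Sec:Hecke}

Let $\ell$ be a prime not dividing $n$, so that $\calO\otimes\Z_\ell\cong\mathrm M_2(\Z_\ell)$. Let $V$ be the set of vertices of the Bruhat-Tits tree of $\mathrm{PGL}_2(\Q_\ell)$ and let $o$ be the vertex corresponding to $\calO$. We denote by $d$ also the distance on $V$. Let $\Delta_\calO<G$ be the image of the units of $\calO[1/\ell]$ of positive determinant, and let $\Delta:=\Gamma\Delta_\calO$. Since $\Gamma$ normalizes $\Delta_\calO$, this is a group, and the square of each of its elements lies in $\Delta_\calO$. The stabilizer of $o$ in $\Delta$ is $\Gamma$, and $\Delta$ is transitive on $V$ by strong approximation (see \cite[Chapter 28]{Voi}).

For each $v\in V$ we choose $\alpha_v\in\Delta$ such that $\alpha_vv=o$, and we set $\calO_v:=\alpha_v^{-1}\calO\alpha_v$ and $L_v:=\alpha_v^{-1}L\alpha_v$. These lattices agree with $\calO$ and $L$ away from $\ell$, and Lemma \ref{lem:plane} holds for $L_v$. A $\Gamma$-invariant function $f$ on $G$ gives a $\Delta$-invariant function $f(x,v):=f(\alpha_vx)$ on $G\times V$. We define
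\[
S_rf(x):=\sum_{d(o,v)=r}f(x,v),\qquad T_\ell:=S_1 .
\]
For every non-negative $\Delta$-invariant measurable function $F$ on $\HH\times V\times V$ we have
\begin{equation}\label{eq:transport}
\int_Y\sum_{v\in V}F(z,o,v)=\int_Y\sum_{v\in V}F(z,v,o),
\end{equation}
because both sides are equal to the integral of $F$ on $\Delta\backslash(\HH\times V\times V)$. In particular the operators $S_r$ are self-adjoint.

Our $T_\ell$ is the usual Hecke operator in weight $2$, and the usual one divided by $\ell$ in weight $4$. With this normalization, the Ramanujan bound (\cite[Th\'eor\`eme 8.2]{Del}, together with \cite{JL}) reads as follows.

\begin{namedtheorem}[Theorem (Eichler, Shimura, Deligne)]
The eigenvalues of $T_\ell$ on the cusp forms of weight $2$ or $4$ for $\Gamma$ have the form $2\sqrt\ell\cos\theta$, with $\theta\in\R$.
\end{namedtheorem}

On an eigenform with parameter $\theta$, the operator $S_r+S_{r-2}+S_{r-4}+\cdots$ acts as multiplication by $\ell^{r/2}\sin((r+1)\theta)/\sin\theta$. Hence, on these spaces of cusp forms,
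\begin{equation}\label{eq:sphere}
\|S_r\|\le2(r+1)\ell^{r/2}.
\end{equation}
For the same reason, for $m\ge1$, the operator
\begin{equation}\label{eq:cheb}
P_m:=\ell^{-m/2}\big(S_m-(\ell-1)(S_{m-2}+S_{m-4}+\cdots)\big)
\end{equation}
acts as multiplication by $2\cos(m\theta)$.

\subsection*{Points with close Hecke images}
For $\delta\in\Delta$ and $(z,v)\in\HH\times V$ we set
\[
|\delta|_{z,v}:=\frac{d(z,\delta z)}{\log\ell}+d(v,\delta v).
\]
This quantity is subadditive in $\delta$. For $\rho\ge1$, let $E(\rho)\subset Y$ be the set of the points $z$ such that $|\delta|_{z,o}\le\rho$ for some $\delta\neq1$. The rest of this section is devoted to the following result.

\begin{prop}\label{prop:mass}
For all $\rho\ge1$ and $\eps>0$ there is $A=A(\rho,\eps)$ such that, if $n\ge\ell^A$, every eigenform $f\in S$ of $T_\ell$ satisfies $\int_{E(\rho)}|f|^2\le\eps\|f\|^2$.
\end{prop}

For a non-zero $u\in B^0$, let $\beta_u(v)$ be the least integer $\beta$ such that $\ell^\beta u\in L_v\otimes\Z_\ell$. We say that a neighbour $v'$ of $v$ is \emph{$u$-stable} if $\beta_u(v')\le\beta_u(v)$. We say that $w$ is a \emph{$u$-descendant} of $v$ if $\beta_u(w)=\beta_u(v)+d(v,w)$. Both notions depend only on the line $\Q u$.

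\begin{lem}\label{lem:tree}
Let $u\in B^0$ be non-zero and let $v\in V$.
\begin{enumerate}
\item The function $\beta_u$ changes by at most $1$ along each edge, and $v$ has at most two $u$-stable neighbours.
\item If a neighbour $v'$ of $v$ is not $u$-stable, then $v$ is the only $u$-stable neighbour of $v'$.
\item If $u$ preserves a line $\xi\subset\Q_\ell^2$, then the neighbour $v'$ of $v$ in the direction of the end $\xi$ is $u$-stable. If moreover $u$ is nilpotent, then $\beta_u(v')=\beta_u(v)-1$.
\end{enumerate}
In particular, for each $j$, a vertex is a $u$-descendant of at most one vertex at distance $j$.
\end{lem}
\begin{proof}
Let $v$ and a neighbour $v'$ be the classes of the lattices with bases $(e_1,e_2)$ and $(e_1,\ell e_2)$. Up to adding a scalar, $\ell^{\beta_u(v)}u$ has in the first basis an integral matrix $(a_{ij})$ which is not scalar modulo $\ell$. In the second basis this matrix becomes
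\[
\begin{pmatrix}a_{11}&\ell a_{12}\\ \ell^{-1}a_{21}&a_{22}\end{pmatrix}.
\]
So $\beta_u(v')\le\beta_u(v)+1$, and $v'$ is $u$-stable if and only if $e_1$ is an eigenvector of $(a_{ij})$ modulo $\ell$. This proves (1). If $a_{21}$ is a unit, then $\ell$ times the new matrix is non-zero and nilpotent modulo $\ell$. Its only eigenline is spanned by the second basis vector, which corresponds to $v$. This proves (2). For (3) we take $e_1\in\xi$.
\end{proof}

The next lemma spreads the mass of an eigenform over the descendants.

\begin{lem}\label{lem:spread}
Let $\calE\subset\HH\times V$ be a $\Delta$-invariant Borel set. Suppose that each $(z,v)\in\calE$ is given a non-empty set of non-zero elements of $B^0$, called witnesses, in a Borel and $\Delta$-equivariant way. Let $\nu$ and $j_0$ be positive integers. We say that $v$ is a source of $(z,w)$ if $(z,v)\in\calE$, if $d(v,w)\in\{j_0,2j_0,4j_0,\dots,2^\nu j_0\}$ and if $w$ is a $u$-descendant of $v$ for some witness $u$ of $(z,v)$. If every pair $(z,w)$ has at most two sources, then every eigenform $f\in S$ of $T_\ell$ satisfies
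\[
\int_{\{z\in Y\,:\,(z,o)\in\calE\}}|f|^2\le\frac{120}{\nu}\|f\|^2 .
\]
\end{lem}
\begin{proof}
Let $(z,o)\in\calE$, let $u$ be a witness and let $x\in G$ lie over $z$. Let $D_j$ be the set of the $u$-descendants of $o$ at distance $j$. By Lemma \ref{lem:tree}, the number $e:=\#D_1$ lies between $\ell-1$ and $\ell+1$. For $j\ge1$, each vertex of $D_j$ has one neighbour in $D_{j-1}$ and $\ell$ neighbours in $D_{j+1}$. We set
\[
t_0:=\frac e\ell f(x,o),\qquad t_j:=\ell^{-j/2}\sum_{w\in D_j}f(x,w)\quad\text{for }j\ge1.
\]
If $f$ has eigenvalue $2\sqrt\ell\cos\theta$, then $t_{j-1}+t_{j+1}=2\cos(\theta)t_j$ for $j\ge1$. Consequently $t_0=2\cos(j\theta)t_j-t_{2j}$. Since $1/2\le e/\ell\le3/2$, the Cauchy-Schwarz inequality gives
\[
|f(x,o)|^2\le20\big(|t_j|^2+|t_{2j}|^2\big)\le30\sum_{w\in D_j\cup D_{2j}}|f(x,w)|^2 .
\]
Summing over $j=j_0,2j_0,\dots,2^{\nu-1}j_0$, we get $\nu|f(x,o)|^2\le60\sum_w|f(x,w)|^2$, where $w$ varies among the vertices such that $o$ is a source of $(z,w)$. We conclude by integrating over $z$ and applying (\ref{eq:transport}).
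\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mass}]
Let $s(z,v)$ be the minimum of $\|u\|_z$ over the non-zero $u\in L_v$. It is a $\Delta$-invariant function, and we claim that
\begin{equation}\label{eq:short}
s(z,v)\le\ell^{|\delta|_{z,v}+1}\qquad\text{for every }\delta\in\Delta\text{ with }\delta^2\neq1 .
\end{equation}
Indeed, $\delta^2\in\Delta_\calO$ is represented by a non-scalar $\eta\in\calO_v$ of determinant $\ell^{d(v,\delta^2v)}$, and we have $\|\eta\|_z^2=2\det(\eta)\cosh d(z,\delta^2z)\le2\ell^{2|\delta|_{z,v}}$.

We choose integers $\nu\ge360/\eps$ and $j'>\rho+1$. Then we choose an integer $m$ such that
\[
m\ge2\rho+2^{\nu+2}j'+1\qquad\text{and}\qquad e^{-4\pi(2^m-1)}\le\eps/3,
\]
and we set $M:=\ell^m$. The integers $\nu,j',m$ do not depend on $\ell$. We cover $E(\rho)$ with three sets, and we show that the integral of $|f|^2$ on each of them is at most $\eps\|f\|^2/3$.

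\emph{First set: $s(z,o)<1/M$.} Let $u=a-\tr(a)/2$ be a shortest vector, with $a\in\calO$. We have $|4\det u|\le2\|u\|_z^2<1$, so $\det u=0$. Then $\tr(a)^2=4\det a$, hence $\tr(a)$ is even and $u\in\calO$. Thus $1+u$ gives a parabolic element of $\Gamma$. In the coordinate of its fixed point it is a translation by an integer $k\ne0$, and $\|u\|_z=|k|/\im z$. So $z$ has height larger than $M$. By Parseval's identity at each cusp, the integral of $|f|^2$ on these points is at most $e^{-4\pi(M-1)}\|f\|^2$.

\emph{Second set: $1/M\le s(z,o)\le M$.} We apply Lemma \ref{lem:spread} to the set $\calE$ defined by $1/M\le s\le M$, with $j_0=3m+2$ and with the shortest vectors of $L_v$ as witnesses. We set $M':=M\ell^{2^\nu j_0}$, and we choose $A$ so that $n\ge\ell^A$ implies $n>4M'^4$.

Suppose that $(z,w)$ has three distinct sources $v_1,v_2,v_3$, with witnesses $u_1,u_2,u_3$ and at distances $j_1\le j_2\le j_3$ from $w$. Since $u_i$ is primitive in $L_{v_i}$, the vector $u_i':=\ell^{j_i}u_i$ is primitive in $L_w$, and $\|u'_i\|_z\le M'$. If $u_1'$ and $u_2'$ were proportional, they would be equal up to sign. This would give $\ell^{j_2-j_1}\le M^2<\ell^{j_0}$, hence $j_1=j_2$, and then $v_1=v_2$ by Lemma \ref{lem:tree}. So $u_1'$ and $u_2'$ span a plane $\Pi\subset B^0$.

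By Lemma \ref{lem:plane}, both $u_3'$ and the non-zero vector $u_0:=[u_1',u_2']\in L_w$ lie in $\Pi$. Hence $\Pi\otimes\Q_\ell$ is a Lie subalgebra of dimension $2$ of $\mathfrak{sl}_2(\Q_\ell)$. It is therefore the stabilizer of a line $\xi$, and $u_0$ is nilpotent. By Lemma \ref{lem:tree}, each step of the path from $w$ to $v_i$ goes to the only $u_i$-stable neighbour, which is the one in the direction of $\xi$. So the three sources lie on the ray from $w$ to $\xi$. In particular $j_1<j_2<j_3$, which implies $j_3\ge2j_2\ge j_1+j_2+j_0$. The same lemma gives $\ell^{-j_3}u_0\in L_{v_3}$, hence
\[
M^{-1}\le s(z,v_3)\le\ell^{-j_3}\|u_0\|_z\le2M^2\ell^{j_1+j_2-j_3}\le2M^2\ell^{-j_0}<M^{-1}.
\]
This contradiction shows that Lemma \ref{lem:spread} applies.

\emph{Third set: $z\in E(\rho)$ and $s(z,o)>M$.} Let $\calE$ be the set of the pairs $(z,v)$ such that $s(z,v)>M$ and $|\delta|_{z,v}\le\rho$ for some $\delta\ne1$. By (\ref{eq:short}), every such $\delta$ is an involution, so its representatives in $B$ have trace zero. We take them as witnesses, and we apply Lemma \ref{lem:spread} with $j_0=j'$.

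Let $v_1$ and $v_2$ be sources of $(z,w)$, with involutions $\delta_1$ and $\delta_2$. Since $d(v_1,v_2)\le2^{\nu+1}j'$, we have $|\delta_1\delta_2|_{z,v_1}\le2\rho+2^{\nu+2}j'\le m-1$. The product of two distinct involutions of $G$ is hyperbolic, so (\ref{eq:short}) forces $\delta_1=\delta_2$. We represent this involution by an element $u$ such that $\det u$ has $\ell$-adic valuation $0$ or $1$. Since $4\det$ is integral on $L_{v_i}$, we have $\beta_u(v_i)\ge-1$. If $\ell^\beta u$ is primitive in $\calO_{v_i}\otimes\Z_\ell$, the valuation of its determinant is $d(v_i,\delta_iv_i)\le\rho$, so $\beta_u(v_i)\le\beta\le\rho$. Hence the two distances $d(v_i,w)=\beta_u(w)-\beta_u(v_i)$ differ by less than $j'$. They are therefore equal, and $v_1=v_2$ by Lemma \ref{lem:tree}. So Lemma \ref{lem:spread} applies also in this case.
\end{proof}

\section{Squares of eigenforms}\label{Sec:Squares}

In this section $f_1,\dots,f_g$ is any orthonormal basis of $S$ made of eigenforms of $T_\ell$, with parameters $\theta_1,\dots,\theta_g$. We show that the terms $a=b$ give a negligible contribution to (\ref{eq:upper}).

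\begin{thm}\label{thm:squares}
For every $\eps>0$ there is $A=A(\eps)$ such that, if $n\ge\ell^A$, every square integrable quadratic differential $h$ on $Y$ satisfies
\[
\sum_a|\langle h,f_a^2\rangle|^2\le\eps\|h\|^2 .
\]
\end{thm}

We start with the differentials that vanish on the points with close Hecke images.

\begin{lem}\label{lem:twist}
Let $P=\sum_{r=0}^m\kappa_rS_r$, with $m\ge1$ and $\kappa_r\in\R$, and let $P(a)$ be its eigenvalue on $f_a$. Write $\kappa(v):=\kappa_{d(o,v)}$ for $d(o,v)\le m$, and $\|\kappa\|_1:=\sum_v|\kappa(v)|$. If $R\ge2$ and $h$ vanishes on $E(2m+2R/\log\ell)$, then
\[
\Big|\sum_{a,b}P(a)P(b)|\langle h,f_af_b\rangle|^2\Big|\le C\Big(\sum_{r=0}^m\kappa_r^2(r+1)\ell^{r/2}+\|\kappa\|_1^2\,e^{-R/4}\Big)\|h\|^2 .
\]
\end{lem}
\begin{proof}
In this proof $v$ and $v'$ vary among the vertices at distance at most $m$ from $o$. We have $Pk_x=\sum_aP(a)\ol{f_a(x)}f_a=\sum_v\kappa(v)k_{\alpha_vx}$. Hence the sum that we want to bound is
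\[
\int_Y\ol{h(x)}\,\big\langle h,(Pk_x)^2\big\rangle=\int_Y\ol{h(x)}\sum_{v,v'}\kappa(v)\kappa(v')\langle h,k_{\alpha_vx}k_{\alpha_{v'}x}\rangle .
\]
The terms with $v=v'$ give $\sum_r\kappa_r^2\langle S_r\calN h,h\rangle$. Since $\calN h$ is a cusp form of weight $4$ and of norm at most $C\|h\|$, the bound (\ref{eq:sphere}) gives the first term in the statement.

The remaining terms contribute at most $\iint|h(x)|\,\mathcal K(x,y)\,|h(y)|$, where
\[
\mathcal K(x,y):=\sum_{v\neq v'}|\kappa(v)\kappa(v')|\,|k_{\alpha_vx}(y)|\,|k_{\alpha_{v'}x}(y)|
\]
is a function on $Y\times Y$. By the Cauchy-Schwarz inequality, $\mathcal K(x,y)\le\|\kappa\|_1\sum_v|\kappa(v)||k_y(x,v)|^2$. So (\ref{eq:transport}) and Lemma \ref{lem:basic} give $\int_Y\mathcal K(\cdot,y)\le C\|\kappa\|_1^2$ for every $y$.

Now suppose that the base point $z$ of $x$ is not in $E(2m+2R/\log\ell)$. If $\gamma\in\Gamma$ satisfies $d(\gamma\alpha_vz,\alpha_{v'}z)\le2R$, then $\delta:=\alpha_{v'}^{-1}\gamma\alpha_v$ moves $z$ by at most $2R$. It also moves $o$ by at most $2m$, because $\delta v=v'$. Hence $\delta=1$, which gives $v=v'$ and $\gamma=1$. In other words, the balls of radius $R$ around the points $\alpha_vz$ embed in $Y$ and are pairwise disjoint. For $v\ne v'$, Lemmas \ref{lem:basic} and \ref{lem:local} then give $\int_Y|k_{\alpha_vx}||k_{\alpha_{v'}x}|\le Ce^{-R/2}$. Therefore $\int_Y\mathcal K(x,\cdot)\le C\|\kappa\|_1^2e^{-R/2}$ whenever $h(x)\ne0$. Schur's test gives the second term in the statement.
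\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
Let $J\ge2$ be an integer. We set $m_j:=2^jJ$ for $j=1,\dots,2J$, and $m:=2^{2J+1}J$. We write $h=h'+h''$, where $h''$ is supported on $E:=E(26m)$ and $h'$ vanishes on $E$.

We take $A=A(26m,1/J)$ as in Proposition \ref{prop:mass}. By that proposition and Lemma \ref{lem:basic},
\[
\sum_a|\langle h'',f_a^2\rangle|^2\le\sum_a\int_E|f_a|^2\int_Y|h|^2|f_a|^2\le\frac CJ\|h\|^2 .
\]

To treat $h'$ we use the real numbers
\[
w_{ab}:=\frac1J\sum_{j=1}^{2J}4\cos(m_j\theta_a)\cos(m_j\theta_b).
\]
Since $4\cos^2t+4\cos^2(2t)\ge1$ for all $t\in\R$, we have $w_{aa}\ge1$. With the notation (\ref{eq:cheb}) and $P_{ij}:=P_{m_i}P_{m_j}$, we get
\[
\sum_a|\langle h',f_a^2\rangle|^2\le\sum_{a,b}w_{ab}^2|\langle h',f_af_b\rangle|^2=\frac1{J^2}\sum_{i,j}\sum_{a,b}P_{ij}(a)P_{ij}(b)|\langle h',f_af_b\rangle|^2 .
\]
For $i=j$, the inner sum is at most $C\|h\|^2$ by (\ref{eq:upper}). For $i\neq j$ we have $P_{ij}=P_{m_i+m_j}+P_{|m_i-m_j|}$ on $S$, and both indices lie between $2J$ and $m$. By (\ref{eq:cheb}), the coefficients of $P_k$ are at most $\ell^{1-k/2}$ in absolute value, and they vanish for $r>k$. A ball of radius $k$ in $V$ has at most $3\ell^k$ vertices. Hence the coefficients of $P_{ij}$ satisfy
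\[
\sum_r\kappa_r^2(r+1)\ell^{r/2}\le C\max_{k\ge2J}k\,\ell^{2-k/2}\le\frac CJ,\qquad\|\kappa\|_1\le6\ell^{1+m/2}.
\]
Lemma \ref{lem:twist}, with $R=12m\log\ell$, shows that the inner sum is at most $C\|h\|^2/J$. Altogether $\sum_a|\langle h,f_a^2\rangle|^2\le C\|h\|^2/J$, and it is enough to choose $J\ge C/\eps$.
\end{proof}

\section{Deformations}\label{Sec:Def}

In this section we prove the results stated in the Introduction. We suppose that $X$ has genus $g\ge2$. We fix an absolute constant $A$ such that $2^A\ge n_1$ and such that Theorem \ref{thm:squares} holds with $\eps=c_1/2$, where $n_1$ and $c_1$ are the constants of Theorem \ref{thm:noether}.

We say that a symmetric bilinear form $Z$ on $S$ is \emph{compatible with $T_\ell$} if $Z(T_\ell f,f')=Z(f,T_\ell f')$ for all $f,f'\in S$. Equivalently, $Z$ vanishes on the pairs of eigenforms with different eigenvalues. We write $\|Z\|^2:=\sum_{a,b}|Z(f_a,f_b)|^2$, which does not depend on the orthonormal basis. For $h\in Q$ we set $H_h(f,f'):=\langle ff',h\rangle$.

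\begin{lem}\label{lem:gap}
If $n\ge\ell^A$, then $\|H_h-Z\|^2\ge\frac{c_1}2\|h\|^2$ for every $h\in Q$ and every symmetric bilinear form $Z$ compatible with $T_\ell$.
\end{lem}
\begin{proof}
By the Autonne-Takagi factorization, a symmetric bilinear form on a finite dimensional Hermitian space is diagonal in some orthonormal basis. Applying this to each eigenspace of $T_\ell$, we find an orthonormal basis of eigenforms in which $Z$ is diagonal. Then Theorems \ref{thm:noether} and \ref{thm:squares} give
\[
\|H_h-Z\|^2\ge\sum_{a\ne b}|\langle h,f_af_b\rangle|^2\ge c_1\|h\|^2-\frac{c_1}2\|h\|^2 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be an admissible curve of genus at least $2$ and discriminant $n$, and let $\ell\nmid n$ be a prime such that $n\ge\ell^A$. Then $H^0(X,\Omega^{\otimes2})$ is spanned by the products of two weight $2$ eigenforms of $T_\ell$ with different eigenvalues, and $T_\ell$ does not extend to the jacobian of any non-trivial first order deformation of $X$.
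\end{thm}
\begin{proof}
If $h\in Q$ is orthogonal to all these products, then $H_h$ is compatible with $T_\ell$. Lemma \ref{lem:gap}, with $Z=H_h$, gives $h=0$.

A first order deformation is classified by an element $\xi\in H^1(X,\Omega^{-1})$, which is a linear form on $Q$ by Serre duality. The Kodaira-Spencer map of its jacobian is the cup product with $\xi$, from $S$ to $H^1(X,\calO_X)=S^\vee$. If $T_\ell$ extends, it commutes with this map. Since $T_\ell$ is a symmetric correspondence, this means that $\xi(T_\ell f\cdot f')=\xi(f\cdot T_\ell f')$ for all $f,f'\in S$. So $\xi$ vanishes on the products of eigenforms with different eigenvalues, and $\xi=0$.
\end{proof}

For the second theorem we recall some standard facts on the Bers embedding (see \cite[Chapter 6]{Hub}). There is a holomorphic map $\Phi$ from the unit ball of the $L^\infty$ Beltrami differentials on $X$ to a normed space $\mathcal V$ of dimension $3g-3$, whose fibers are the Teichm\"uller equivalence classes. It satisfies $\Phi(0)=0$ and $\|\Phi\|\le C$. The kernel of its derivative $D\Phi_0$ is the annihilator of $Q$. By the theorem of Ahlfors and Weill, $D\Phi_0$ has a linear right inverse of norm at most $C$.

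\begin{thm}\label{thm:ball}
There is an absolute constant $K>1$ with the following property. Let $X$ and $\ell$ be as in Theorem \ref{thm:main} and let $\psi\colon X\to X'$ be a $K$-quasiconformal homeomorphism. If $\psi_*T_\ell\psi_*^{-1}\in\End(H_1(X',\Z))$ is induced by an endomorphism of $\Jac(X')$, then $\psi$ is homotopic to a biholomorphism.
\end{thm}
\begin{proof}
For $h=F(z)dz^2\in Q$, let $\mu_h:=(\im z)^2\ol{F(z)}\,d\ol z/dz$. It is a Beltrami differential on $X$ with $|\mu_h|=|h|$, and $\langle\mu_hf,\ol{f'}\rangle=H_h(f,f')$ for all $f,f'\in S$. These differentials form a complex vector space $\mathcal W$ of dimension $3g-3$.

First we suppose that $\psi$ has Beltrami coefficient $\mu=\mu_h$, with $k:=\|h\|_\infty\le1/2$. Every square integrable $(0,1)$-form on $X$ is an orthogonal sum $\ol\omega+\ol\partial u$, with $\omega\in S$. The operator $\calB(\ol\omega+\ol\partial u):=\partial u$ has norm at most $1$. The pullback of a holomorphic $1$-form on $X'$ is a closed form $\varphi+\mu\varphi$, with $\varphi$ of type $(1,0)$. We write its Hodge decomposition as $f+\ol\omega+du$, with $f,\omega\in S$. Then $\varphi=f+\calB\mu\varphi$, hence $\mu\varphi=(1-\mu\calB)^{-1}\mu f$. So $f$ determines $\omega$, and $\psi^*H^{1,0}(X')\subset S\oplus\ol S$ is the graph of the linear map $f\mapsto\ol\omega$. The bilinear form
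\[
Z(f,f'):=\langle\ol\omega,\ol{f'}\rangle=\big\langle(1-\mu\calB)^{-1}\mu f,\ol{f'}\big\rangle
\]
is symmetric by Riemann's bilinear relations. It is compatible with $T_\ell$, because by hypothesis $T_\ell$ preserves this graph. By Bessel's inequality and Lemma \ref{lem:basic},
\[
\|Z-H_h\|^2\le\sum_a\big\|\mu\calB(1-\mu\calB)^{-1}\mu f_a\big\|^2\le4k^2\sum_a\|\mu f_a\|^2\le Ck^2\|h\|^2 .
\]
Comparing with Lemma \ref{lem:gap}, we find an absolute constant $k_0>0$ such that $k\le k_0$ implies $h=0$.

The hypothesis and the conclusion on $\psi_*T_\ell\psi_*^{-1}$ and on the homotopy class depend only on the Teichm\"uller class of $\psi$. So it remains to prove that every Beltrami differential of norm at most $c$ is equivalent to some $\mu_h$ with $\|h\|_\infty\le k_0$.

By the facts recalled above, $\mu_h$ defines the same linear form on $Q$ as a Beltrami differential of norm at most $C\|D\Phi_0(\mu_h)\|$. We evaluate this linear form on the differentials $k_x^2$, whose $L^1$ norm is at most $C$. By Theorem \ref{thm:noether},
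\[
c_1\|\mu_h\|_\infty\le\|\calN h\|_\infty\le C\|D\Phi_0(\mu_h)\| .
\]
Hence $D\Phi_0\colon\mathcal W\to\mathcal V$ is an isomorphism whose inverse has norm at most $C$. By Cauchy's estimates, $\|D\Phi_\mu-D\Phi_0\|\le C\|\mu\|_\infty$ for $\|\mu\|_\infty\le1/2$. The contraction principle then shows that the image under $\Phi$ of the ball of radius $k_0$ in $\mathcal W$ contains a ball around $0$ whose radius is an absolute constant. By the Schwarz lemma, $\|\Phi(\mu)\|\le C\|\mu\|_\infty$ for every $\mu$, and this concludes the proof.
\end{proof}

For $X_0(p)$ and $X_0^+(p)$, with $p$ prime, the Hecke algebra $\TT$ is an order in a product of totally real fields of total degree $g$. By \emph{real multiplication by $\TT$} on a jacobian we mean an embedding of $\TT$ in its endomorphism ring whose image is fixed pointwise by the Rosati involution.

\begin{cor}\label{cor:prime}
Let $p$ be a large enough prime, let $X$ be $X_0(p)$ or $X_0^+(p)$, let $g$ be its genus and let $\TT\subset\End(\Jac(X))$ be its Hecke algebra. Then $X$ is an isolated point of the locus in $\mathcal M_g$ of the curves whose jacobian has real multiplication by $\TT$.
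\end{cor}
\begin{proof}
Let $X_j$ be a sequence in this locus converging to $X$. We choose markings such that the convergence holds in Teichm\"uller space, and we get embeddings $\iota_j\colon\TT\to\End(H_1(X,\Z))$. For $t\in\TT$, the operator $\iota_j(t)$ is self-adjoint for the Hodge metric of $X_j$, and its eigenvalues are roots of the minimal polynomial of $t$. These metrics converge, so the integral matrices $\iota_j(t)$ are bounded. Passing to a subsequence, $\iota_j=\iota$ is constant, and in the limit $\iota(\TT)\subset\End(\Jac(X))$. By \cite{Rib} we have $\End(\Jac(X))\otimes\Q=\TT\otimes\Q$, so $\iota(\TT)$ contains a non-zero multiple of $T_2$. Hence $T_2$ is an endomorphism of $\Jac(X_j)$, and Theorem \ref{thm:ball} gives $X_j\cong X$ for large $j$.
\end{proof}

\begin{rem}
The rigidity in Theorem \ref{thm:main} is not forced by the automorphisms of the curve. Indeed, for large $p$, the automorphism group is trivial both for $X_0^+(p)$, by \cite{BH}, and for the non-split Cartan-plus curve $X_{\mathrm{ns}}^+(p)$, by \cite{DLM}.
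\end{rem}

\begin{rem}
Some lower bound on $n$ is necessary. Fix a basis of $S$ made of eigenforms for all the $T_\ell$ with $\ell\nmid n$. The form $Z$ in the proof of Theorem \ref{thm:ball} is diagonal in this basis on a subset of Teichm\"uller space defined by $g(g-1)/2$ holomorphic equations. This subset has dimension at least $(g-1)(6-g)/2$ at $X$. Hence every admissible curve with $2\le g\le5$ deforms together with all these operators.
\end{rem}

\end{document}
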